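\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\title{Symmetrization and Hypercontractivity on HDX\\ from One Composition Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetrization theorem compares the $q$-norm of a function with that of the function obtained by attaching random signs to its Efron--Stein components. Bourgain proved it for product spaces. Hopkins (2024) extended it to high dimensional expanders (HDX) and deduced a global hypercontractive inequality with constant $O(q)^i$ in degree $i$.

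We give short proofs of both of Hopkins's theorems at full strength. Expansion enters through a single rule for noise operators, $T_aT_b\approx T_{ab}$. The upper bound in the symmetrization theorem then follows from one averaging identity, with no replacement argument. Hypercontractivity follows from Cauchy--Schwarz, with no use of symmetrization or of the Bonami lemma, and the constant improves to the sharp order $O(q/\log q)^i$.
\end{abstract}

\section{Introduction}

Hypercontractivity bounds the high moments of a low-degree function by its second moment. On general product spaces it holds for \emph{global} functions, those whose norm does not grow much when a few coordinates are fixed \cite{KLLM,Zhao,KLM}. Gur, Lifshitz and Liu \cite{GLL} and Bafna, Hopkins, Kaufman and Lovett \cite{BHKL} showed that versions of this fact survive on high dimensional expanders, which can be far sparser than any product.

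Hopkins \cite{Hop} came within a logarithm of the optimal constant by first carrying Bourgain's symmetrization theorem \cite{Bou} over to HDX. His proof of symmetrization splits the noise operator into coordinates and exchanges them one by one. At each step it reorders operators that do not commute, passes to a link, and applies a one-variable inequality. Hypercontractivity is then obtained by symmetrizing, applying the Bonami lemma on the cube, and estimating the moments of a square function.

We show that both theorems can be reached more directly. Our proof of symmetrization consists of Lemma~\ref{lem:compose} and Section~\ref{sec:sym}. Our proof of hypercontractivity is independent of Section~\ref{sec:sym} and uses expansion only in $L_2$. The one outside result we use is Riesz--Thorin interpolation, which converts a spectral hypothesis into a $q$-norm hypothesis in Corollary~\ref{cor:spectral}.

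\subsection{Background}

\paragraph{High Dimensional Expanders:}
A \emph{$d$-partite complex} is a finite set $X\subseteq\Omega_1\times\dots\times\Omega_d$ with a probability measure of full support. Norms and inner products refer to this measure, and for an operator $\norm{\cdot}_q$ is the $L_q\to L_q$ norm. For $S\subseteq[d]$ and a feasible value $x_S$, the \emph{link} of $x_S$ is the conditional distribution of the remaining coordinates. We write $f|_{x_S}$ for the restriction of $f:X\to\R$ to the link, and take its norms there.

Following \cite{Hop}, $X$ is a \emph{$(q,\gamma)$-product} if in every link (including $X$ itself), for all distinct unfixed coordinates $j,k$ and every function $u$ of $x_k$,
\begin{equation}\label{eq:def}
\norm{\E[u\mid x_j]-\E[u]}_q\le\gamma\norm{u}_q .
\end{equation}
The case $q=2$ is spectral expansion, and such an $X$ is called a \emph{$\gamma$-product} \cite{GLL}. Both properties pass to links.

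\paragraph{Fourier Analysis and Noise:}
Let $E_Sf=\E[f\mid x_S]$. The \emph{Efron--Stein components} of $f$ are
\[
f^{=S}=P_Sf,\qquad\text{where}\quad P_S=\sum_{U\subseteq S}(-1)^{|S\setminus U|}E_U ,
\]
and $f^{\le i}=\sum_{|S|\le i}f^{=S}$. For $a\in\R^d$, put $a_S=\prod_{j\in S}a_j$ and define the \emph{noise operator}
\[
T_a=\sum_{S\subseteq[d]}a_SP_S .
\]
Vectors are multiplied coordinate by coordinate, and a scalar subscript stands for a constant vector. Throughout, $r$ is uniform in $\{\pm1\}^d$. The \emph{symmetrization} of $f$ is $\widetilde f(r,x)=T_rf(x)$, so that $\norm{\widetilde f}_q^q=\E_r\norm{T_rf}_q^q$.

\subsection{Results}

The first result is Theorem 1.1 of \cite{Hop}. Its quantitative forms, Theorem 5.1 and Corollary 5.2 there, are our Theorem~\ref{thm:sym} and Corollary~\ref{cor:spectral}.

\begin{theorem}[Symmetrization (Informal Corollary~\ref{cor:spectral})]\label{thm:sym-intro}
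For each $1<q<\infty$ there is $c_q>0$ such that every function $f$ on a $d$-partite $\gamma$-product with $\gamma\le 2^{-\Omega_q(d)}$ satisfies
\[
(1-o_\gamma(1))\norm{\widetilde{T_{c_q}f}}_q\le\norm{f}_q\le(1+o_\gamma(1))\norm{\widetilde{T_2f}}_q .
\]
\end{theorem}

The second is Theorem 1.2 of \cite{Hop}, with $8q/\ln q$ in place of $500q$.

\begin{theorem}[Global Hypercontractivity (see Theorem~\ref{thm:hyp})]\label{thm:hyp-intro}
There is an absolute constant $C_0$ with the following property. If $q\ge2$ is even and $X$ is a $d$-partite $\gamma$-product with $\gamma\le2^{-C_0qd}$, then for all $f:X\to\R$ and $0\le i\le d$,
\[
\norm{f^{\le i}}_q\le\Big(\frac{8q}{\ln q}\Big)^{i}\,\norm{f}_2^{2/q}\max_{|S|\le i,\;x_S}\norm{f|_{x_S}}_2^{1-2/q}.
\]
\end{theorem}

The order $q/\log q$ cannot be improved even on product spaces \cite{KLM}. We do not revisit the applications given in \cite{Hop}, such as the booster theorem.

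\subsection{Further Related Work}

\paragraph{Symmetrization:}
We know of no earlier proof of Theorem~\ref{thm:sym-intro} besides that of \cite{Hop}, which follows the product-space proof in \cite[Chapter 10]{OD}. We keep three of its ingredients and prove each of them below.

The first is the estimate $E_SE_U\approx E_{S\cap U}$, due to \cite{GLL} for $q=2$ and to \cite{Hop} in general. It is usually deduced from the expansion of swap walks \cite{DD,AJT}. We run the underlying induction directly on the operators $E_S$, where it takes a few lines. The second is the strategy for the lower bound, which factors the noise into one-coordinate contractions \cite[Lemma 10.43]{OD}. The third is Hopkins's use of interpolation.

What disappears is the replacement argument, together with its reordering and localization steps, the one-variable symmetrization inequality, and the $q$-norm estimates for individual Efron--Stein components. In one variable, the identity that takes their place is a variant of the classical Jensen argument for symmetrization. We have not seen it applied to all coordinates at once, although on product spaces this may be folklore.

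\paragraph{Global Hypercontractivity:}
The proof in \cite{Hop} extends a method of O'Donnell and Zhao \cite{Zhao}. The sharp bound on products was proved by Keller, Lifshitz and Marcus \cite{KLM} through Gaussian hypercontractivity.

The argument closest to ours is that of \cite[Section 2]{GLL}, which was inspired by \cite{EKL}. It expands the components of $f^2$, discards the same vanishing terms as we do, and applies Cauchy--Schwarz. It then uses induction on the degree and the Bonami lemma, and gives the constant $i^{O(i)}$ for $q=4$. We instead bound multiplication by $f^{\le i}$ between two weighted $L_2$ norms, in the spirit of the product formulas for Wiener and Poisson chaos \cite{PT}. Claim~\ref{claim:global} is an averaged form of the usual passage from restrictions to components \cite{KLLM,Zhao,Hop}, and the use of sup-norm bounds to control errors also appears in \cite{GLL,Hop}. For KKL-type theorems under weaker expansion, see \cite{Hop26}.

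\subsection{Technical Overview}

It is easiest to describe the proofs on a product space, where $T_aT_b=T_{ab}$ exactly. Both sides of this rule are affine in each $a_j$ and each $b_j$. On an HDX it is therefore enough to check it approximately for $0/1$ vectors, where it reads $E_SE_U\approx E_{S\cap U}$.

\paragraph{The Symmetrization Theorem:}
The idea is to undo the random signs by averaging out the coordinates that received a minus sign. Let $s=(1+r)/2$ be the indicator of the plus signs. Then $T_s$ is a conditional expectation, and $sr=s$. The coordinates of $2s$ are independent with mean one, so
\[
f=\E_r[T_{2s}f]=\E_r\big[T_s(T_rT_2f)\big].
\]
Taking norms gives $\norm f_q\le\norm{\widetilde{T_2f}}_q$. For the other direction, $T_rT_c$ is a product of $d$ one-coordinate operators, each of which is a contraction when $c$ is small.

\paragraph{Global Hypercontractivity:}
Let $h=f^{\le i}$. Since $\norm h_q^q=\norm{h^{q/2}}_2^2$, it suffices to understand multiplication by $h$ in $L_2$. We measure functions by
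\begin{equation}\label{eq:N}
N_\tau(g)=\sum_{V\subseteq[d]}\tau^{|V|}\norm{g^{=V}}_2^2 .
\end{equation}
Suppose that fixing up to $i$ coordinates always leaves $f$ with $2$-norm at most $(\eps/2)^i$. Cauchy--Schwarz then lets us remove one factor of $h$ at the price of multiplying $\tau$ by $(1+2\eps)^2$, as long as $\tau$ stays below $1/\eps$. We can continue down to a single factor if $(1+2\eps)^q\le1/\eps$, which allows $\eps$ of order $(\log q)/q$.

\section{Preliminaries}

Each $E_S$ is self-adjoint and contracts every $q$-norm. We have $E_{[d]}=\Id$, and $E_SE_U=E_UE_S=E_S$ whenever $S\subseteq U$. Each $P_S$ is self-adjoint, and $f^{=S}$ is a function of $x_S$.

Inclusion--exclusion gives $\sum_{U\subseteq S}P_U=E_S$. In other words, $T_a=E_S$ when $a$ is the indicator of $S$, and in particular $\sum_SP_S=\Id$. It follows that for every $a\in\R^d$,
\begin{equation}\label{eq:affine}
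T_a=\sum_{S\subseteq[d]}w_a(S)E_S,\qquad w_a(S)=\prod_{j\in S}a_j\prod_{j\notin S}(1-a_j),
\end{equation}
because the two sides are affine in each $a_j$ and agree on $\{0,1\}^d$.

Finally, let $X$ be a $(q,\gamma)$-product and let $j,k\notin S$ be distinct. Apply \eqref{eq:def} to $u=E_{S\cup\{k\}}f$ in the link of $x_S$, take $q$th powers, and average over $x_S$. This gives
\begin{equation}\label{eq:base}
\norm{E_{S\cup\{j\}}E_{S\cup\{k\}}-E_S}_q\le\gamma .
\end{equation}

\section{Fourier Analysis on $(q,\gamma)$-Products}

\begin{lemma}[Composition Rule]\label{lem:compose}
Let $1<q<\infty$, let $X$ be a $d$-partite $(q,\gamma)$-product, and put $\delta=25^dd^2\gamma$. For all $S,U\subseteq[d]$ and $a,b\in[-2,2]^d$,
\[
\norm{E_SE_U-E_{S\cap U}}_q\le|S\setminus U|\,|U\setminus S|\,\gamma
\qquad\text{and}\qquad
\norm{T_aT_b-T_{ab}}_q\le\delta .
\]
\end{lemma}

\begin{proof}
Let $m=|S\setminus U|$ and $n=|U\setminus S|$, and induct on $m+n$. If $mn=0$, the sets are nested and there is no error. The case $m=n=1$ is \eqref{eq:base}. If $m\ge2$, pick $j\in S\setminus U$, put $K=(S\cap U)\cup\{j\}$, and write
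\[
E_SE_U-E_{S\cap U}=(E_SE_{U\cup\{j\}}-E_K)E_U+(E_KE_U-E_{S\cap U}).
\]
By induction the two terms have norms at most $(m-1)n\gamma$ and $n\gamma$. If $n\ge2$, pick $j\in U\setminus S$ instead and use the mirror image, $E_S(E_{S\cup\{j\}}E_U-E_K)+(E_SE_K-E_{S\cap U})$.

For the second bound, we have
\[
T_aT_b-T_{ab}=\sum_{S,U}w_a(S)w_b(U)\,(E_SE_U-E_{S\cap U}),
\]
since both sides are affine in each $a_j$ and each $b_j$ and agree on $0/1$ vectors. It remains to note that $\sum_S|w_a(S)|=\prod_j(|a_j|+|1-a_j|)\le5^d$, and likewise for $b$.
\end{proof}

The following consequences, known from \cite{GLL}, are needed only in Section~\ref{sec:hyp}. From now on, $D\approx D'$ means $\norm{D-D'}_2\le2^{O(d)}\gamma$.

\begin{corollary}\label{cor:orth}
On a $d$-partite $\gamma$-product:
\begin{enumerate}
\item $E_UP_S\approx0$ whenever $S\not\subseteq U$.
\item $P_S^2\approx P_S$, and $P_UP_S\approx0$ whenever $U\ne S$.
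\item For all $g$ and $i$, the quantities $\norm{g^{\le i}}_2^2$ and $\sum_{|S|\le i}\norm{g^{=S}}_2^2$ differ by at most $2^{O(d)}\gamma\norm g_2^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $P_S=\E_r[r_ST_r]$, Lemma~\ref{lem:compose} gives $T_aP_S\approx\E_r[r_ST_{ar}]=a_SP_S$ for $a\in[-1,1]^d$. For item 1, let $a$ be the indicator of $U$. For item 2, multiply by $a_U$ and average over $a\in\{\pm1\}^d$. For item 3, expand $\norm{g^{\le i}}_2^2$ and apply item 2 to the cross terms $\ip{P_UP_Sg}{g}$.
\end{proof}

As $g^{\le d}=g$, the case $i=d$ of item 3 is an approximate Parseval identity.

\section{The Symmetrization Theorem}\label{sec:sym}

\begin{theorem}[Symmetrization on HDX]\label{thm:sym}
For each $1<q<\infty$ there is $c_q\in(0,1]$ with the following property. If $X$ is a $d$-partite $(q,\gamma)$-product and $\delta=25^dd^2\gamma\le1/4$, then every $f:X\to\R$ satisfies
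\[
(1-d\delta)\norm{\widetilde{T_{c_q}f}}_q\le\norm f_q\le(1+4\delta)\norm{\widetilde{T_2f}}_q .
\]
The value $c_q=2/5$ works for $q=4$ and $q=4/3$.
\end{theorem}

The spectral version follows as in \cite{Hop}. Write $q'=q/(q-1)$.

\begin{corollary}\label{cor:spectral}
On a $d$-partite $\gamma$-product, the conclusion of Theorem~\ref{thm:sym} holds with $\delta=2\cdot25^dd^2\gamma^{2/\max\{q,q'\}}$, provided that $\delta\le1/4$. This condition is met once $\gamma\le2^{-\Omega(\max\{q,q'\}d)}$.
\end{corollary}

\begin{proof}
The Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL} states that a linear map $D$ between complex $L_p$ spaces satisfies $\norm D_q\le\norm D_{p}^{1-\theta}\norm D_2^{\theta}$ whenever $p\in[1,\infty]$, $\theta\in[0,1]$ and $\frac1q=\frac{1-\theta}{p}+\frac\theta2$. The map $u\mapsto\E[u\mid x_j]-\E[u]$ in \eqref{eq:def} has norm at most $\gamma$ on $L_2$ and at most $2$ on $L_1$ and $L_\infty$, for real or complex $u$. Take $\theta=2/\max\{q,q'\}$, with $p=\infty$ if $q\ge2$ and $p=1$ otherwise. This shows that $X$ is a $(q,2\gamma^\theta)$-product.
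\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym} (Upper Bound)]
Put $s=(1+r)/2\in\{0,1\}^d$. The coordinates of $2s$ are independent with mean one, so $\E_r[T_{2s}]=\sum_SP_S=\Id$. The operator $T_s$ is a conditional expectation, hence a contraction, and $sr=s$. By Lemma~\ref{lem:compose},
\[
\norm{T_sT_rT_2-T_{2s}}_q\le\norm{T_s(T_rT_2-T_{2r})}_q+\norm{T_sT_{2r}-T_{2s}}_q\le2\delta .
\]
Therefore
\[
\norm f_q\le\E_r\norm{T_{2s}f}_q\le\E_r\norm{T_rT_2f}_q+2\delta\norm f_q\le\norm{\widetilde{T_2f}}_q+2\delta\norm f_q ,
\]
where the last step is Jensen's inequality. Rearrange, using $(1-2\delta)^{-1}\le1+4\delta$.
\end{proof}

The lower bound uses a standard fact about a single conditional expectation (compare \cite[Lemma 10.43]{OD}). We prove it for all $q$ at once.

\begin{lemma}\label{lem:reflect}
For each $1<q<\infty$ there is $c=c_q\in(0,1]$ such that $\norm{(1+c)E-c\,\Id}_q\le1$ for every conditional expectation $E$. The value $c=2/5$ works for $q=4$ and $q=4/3$.
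\end{lemma}

\begin{proof}
The function $\phi(t)=|1+t|^q-1-qt$ is convex, vanishes at $0$, and is positive elsewhere. The ratio $\phi(t)/\phi(-t)$ is continuous for $t\neq0$ and tends to $1$ as $t\to0$ and as $|t|\to\infty$. Its infimum $c$ therefore lies in $(0,1]$, and convexity gives $\phi(-ct)\le c\,\phi(-t)\le\phi(t)$. Substituting $t=v/u$ in $\phi(-ct)\le\phi(t)$ and multiplying by $|u|^q$ gives
\[
|u-cv|^q\le|u+v|^q-q(1+c)\operatorname{sgn}(u)|u|^{q-1}v ,
\]
which also holds at $u=0$. Take $u=Ef$ and $v=f-Ef$. The last term has mean zero because $Ev=0$, so $\norm{(1+c)Ef-cf}_q\le\norm f_q$.

For $q=4$ and $c=2/5$ we have $\phi(t)-\phi(-ct)=t^2(5.04+4.256\,t+0.9744\,t^2)$. The quadratic has negative discriminant, so the same argument applies. The case $q=4/3$ follows by duality, since $(1+c)E-c\,\Id$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym} (Lower Bound)]
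Fix $r$ and let $c=c_q$. The vector $cr$ is the product of $d$ vectors, the $j$th of which has $cr_j$ in position $j$ and $1$ elsewhere. By \eqref{eq:affine}, the noise operator of the $j$th vector is $cr_j\Id+(1-cr_j)E_{[d]\setminus\{j\}}$. This is a contraction, by convexity if $r_j=1$ and by Lemma~\ref{lem:reflect} if $r_j=-1$. Applying $\norm{T_{ab}}_q\le\norm{T_a}_q\norm{T_b}_q+\delta$ a total of $d-1$ times gives $\norm{T_{cr}}_q\le1+(d-1)\delta$, and so $\norm{T_rT_c}_q\le1+d\delta$. As $r$ was arbitrary, $\norm{\widetilde{T_cf}}_q\le(1+d\delta)\norm f_q$, which implies the stated bound.
\end{proof}

\section{Global Hypercontractivity}\label{sec:hyp}

\begin{theorem}\label{thm:hyp}
Let $q\ge2$ be even, let $X$ be a $d$-partite $\gamma$-product, and let $0\le i\le d$. For $f:X\to\R$, put $M=\max_{|S|\le i,\,x_S}\norm{f|_{x_S}}_2$. Then
\[
\norm{f^{\le i}}_q^q\le\Big(\frac{8q}{\ln q}\Big)^{(q-1)i}M^{q-2}\Big(\norm{f^{\le i}}_2^2+2^{O(qd)}\gamma\norm f_2^2\Big),
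\]
where the implied constant is absolute.
\end{theorem}

Since $8q/\ln q\le12q$, this contains \cite[Theorem 6.1]{Hop}, including its error term. It also gives Theorem~\ref{thm:hyp-intro}. Indeed, Corollary~\ref{cor:orth}(3), used for $i$ and for $d$, shows that the last bracket is at most $2\norm f_2^2$ when $\gamma\le2^{-C_0qd}$. For $i\ge1$, the factor $2$ is absorbed by raising the exponent from $(q-1)i$ to $qi$. For $i=0$, Theorem~\ref{thm:hyp-intro} just says that $|\E[f]|\le\norm f_2$.

\subsection{The Proof}

Set $\eps=\frac{\ln q}{4q}$ and $\kappa=1+2\eps$, so that $\kappa^q\le\sqrt q\le1/\eps$. The theorem is homogeneous in $f$ and trivial for $f=0$, so we scale $f$ to have
\[
M=(\eps/2)^i\le1 .
\]
Write $f_S=f^{=S}$ if $|S|\le i$ and $f_S=0$ otherwise, and let $h=\sum_Sf_S=f^{\le i}$.

\paragraph{Error Terms:}
Write $\alpha\lesssim\beta$ for $\alpha\le\beta+2^{O(qd)}\gamma\norm f_2^2$, and $\alpha\simeq\beta$ if this holds in both directions. We may add $2^{O(qd)}$ such relations with nonnegative coefficients of size $2^{O(qd)}$. This covers all sums below, since $1/\eps\le6q$.

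Call $u$ \emph{tame} if $\norm u_\infty\le2^{O(qd)}$ and $\norm u_2\le2^{O(qd)}\norm f_2$. For $|S|\le i$ we have $|E_Sf|\le M\le1$ and $\norm{E_Sf}_2\le\norm f_2$. Each $f_S$, and also $h$, is a signed sum of at most $3^d$ such functions. Hence the $f_S$ and the powers $h,h^2,\dots,h^q$ are tame. Taking a component or multiplying two tame functions preserves tameness. We nest these operations only a bounded number of times, so all implied constants are absolute. By Cauchy--Schwarz,
\begin{equation}\label{eq:rule}
D\approx D'\quad\Longrightarrow\quad\ip{Du}{v}\simeq\ip{D'u}{v}\qquad\text{if each of $u,v$ is tame or equal to $f$.}
\end{equation}

The theorem reduces to one estimate for the weighted norms \eqref{eq:N}.

\begin{lemma}[Multiplication]\label{lem:mult}
If $g=h^k$ with $1\le k<q$, and $1\le\tau\le1/\eps$, then $N_{\tau/\kappa}(hg)\lesssim N_{\tau\kappa}(g)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
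Apply approximate Parseval, and then Lemma~\ref{lem:mult} with $\tau=\kappa,\kappa^3,\dots,\kappa^{q-3}$:
\[
\norm h_q^q=\norm{h^{q/2}}_2^2\simeq N_1(h^{q/2})\lesssim N_{\kappa^2}(h^{q/2-1})\lesssim\dots\lesssim N_{\kappa^{q-2}}(h).
\]
For $|V|>i$, Corollary~\ref{cor:orth}(2) and \eqref{eq:rule} give $\norm{h^{=V}}_2^2=\sum_{|S|\le i}\ip{P_VP_Sf}{h^{=V}}\simeq0$. The other components have weight at most $\eps^{-i}$. Hence
\[
\norm h_q^q\lesssim\eps^{-i}N_1(h)\simeq\eps^{-i}\norm h_2^2 .
\]
This is the claim, because $1\le\eps^{-i}\le(2/\eps)^i=(2/\eps)^{(q-1)i}M^{q-2}$ and $2/\eps=8q/\ln q$.
\end{proof}

\subsection{Auxiliary Proofs}

We write disjoint unions by juxtaposition, so $IAB$ means $I\cup A\cup B$ for pairwise disjoint $I,A,B$. First we express the bound on restrictions in terms of components.

\begin{claim}\label{claim:global}
If $|I|\le i$ and $u$ is tame, then $\sum_{S\supseteq I}\ip{E_I[f_S^2]}{u^2}\lesssim4^{|I|}M^2\norm u_2^2$.
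\end{claim}

\begin{proof}
Let $L$ range over the sets disjoint from $I$ with $|IL|\le i$. Grouping the terms in the definition of $P_{IL}$,
\[
f_{IL}=\sum_{J\subseteq I}(-1)^{|I\setminus J|}F_{J,L},\qquad\text{where}\quad F_{J,L}=\sum_{K\subseteq L}(-1)^{|L\setminus K|}E_{JK}f .
\]
Each $F_{J,L}$ is a tame function of $x_{JL}$, and $E_IE_{JL}\approx E_J$. By Cauchy--Schwarz and \eqref{eq:rule},
\[
\sum_L\ip{E_I[f_{IL}^2]}{u^2}\le2^{|I|}\sum_{J\subseteq I}\sum_L\ip{E_I[F_{J,L}^2]}{u^2}\simeq2^{|I|}\sum_{J\subseteq I}\Big\langle\sum_LE_J[F_{J,L}^2],\,u^2\Big\rangle .
\]
On the link of $x_J$, the function $F_{J,L}$ is exactly $(f|_{x_J})^{=L}$. Approximate Parseval in that link gives $\sum_LE_J[F_{J,L}^2]\le(1+2^{O(d)}\gamma)M^2$ at every point. Summing over the $2^{|I|}$ sets $J$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Let $p=hg$ and fix $W\subseteq[d]$.

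\medskip\noindent\emph{Step 1: expand the product.} Since $P_W^2\approx P_W$,
\[
\norm{p^{=W}}_2^2\simeq\ip{p}{p^{=W}}=\sum_{S,V}\E\big[f_S\,g^{=V}p^{=W}\big].
\]
Suppose some coordinate $j$ lies in exactly one of $S,V,W$. Applying $E_{[d]\setminus\{j\}}$ to the corresponding factor does not change the expectation, so the term is $\simeq0$ by Corollary~\ref{cor:orth}(1) and \eqref{eq:rule}. The remaining triples are those of the form
\[
S=IAB,\qquad V=IAC,\qquad W=IBC,
\]
where $I,A,B,C$ are pairwise disjoint and uniquely determined. As $p^{=W}$ is a function of $x_W$, we obtain $\norm{p^{=W}}_2^2\simeq\ip{Z}{p^{=W}}$, where
\[
Z=\sum_{IBC=W}Z_{I,B,C},\qquad Z_{I,B,C}=\sum_{A\subseteq[d]\setminus W}E_W\big[f_{IAB}\,g^{=IAC}\big].
\]
Since $2\ip{Z}{p^{=W}}\le\norm Z_2^2+\norm{p^{=W}}_2^2$, it follows that $\norm{p^{=W}}_2^2\lesssim\norm Z_2^2$.

\medskip\noindent\emph{Step 2: separate $f$ from $g$.} We have $\sum_{IBC=W}\eps^{|IB|}=\kappa^{|W|}$. Cauchy--Schwarz gives the pointwise bounds
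\begin{align*}
Z^2&\le\kappa^{|W|}\sum_{IBC=W}\eps^{-|IB|}Z_{I,B,C}^2,\\
Z_{I,B,C}^2&\le\Big(\sum_A\eps^{-|A|}E_W[f_{IAB}^2]\Big)\Big(\sum_{A'}\eps^{|A'|}E_W[(g^{=IA'C})^2]\Big),
\end{align*}
where $A$ and $A'$ each range over the subsets of $[d]\setminus W$. For $F=f_{IAB}^2$ and $G=(g^{=IA'C})^2$,
\[
\ip{E_WF}{E_WG}=\ip{E_{IA'C}E_WE_{IAB}F}{G}\simeq\ip{E_IF}{G},
\]
because $E_{IA'C}E_WE_{IAB}\approx E_{IA'C}E_{IB}\approx E_I$ by Lemma~\ref{lem:compose}. Take expectations, multiply by $(\tau/\kappa)^{|W|}$, and sum over $W$:
\begin{equation}\label{eq:sum}
N_{\tau/\kappa}(p)\lesssim\sum_{I,B,C,A,A'}\tau^{|IBC|}\,\eps^{|A'|-|IAB|}\,\ip{E_I[f_{IAB}^2]}{(g^{=IA'C})^2}.
\end{equation}

\medskip\noindent\emph{Step 3: sum out $f$.} All terms of \eqref{eq:sum} are nonnegative, and only those with $|IAB|\le i$ contribute. Now let $V=IA'C$. Since $1\le\tau\le1/\eps$, we have $\tau^{|IBC|}\le\tau^{|V|}\eps^{-|B|}$. The coefficient of a contributing term is therefore at most
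\[
\tau^{|V|}\eps^{|IA'|}\cdot\eps^{-2|I|-|A|-2|B|}\le\tau^{|V|}\eps^{|IA'|}\cdot\eps^{-2i}.
\]
Fix $I,A',C$. Each $S\supseteq I$ with $|S|\le i$ equals $IAB$ for at most $2^{i-|I|}\le4^{i-|I|}$ pairs $(A,B)$. By Claim~\ref{claim:global},
\[
\sum_{A,B}\ip{E_I[f_{IAB}^2]}{(g^{=V})^2}\lesssim4^iM^2\norm{g^{=V}}_2^2=\eps^{2i}\norm{g^{=V}}_2^2 .
\]
Substituting both bounds into \eqref{eq:sum} gives
\[
N_{\tau/\kappa}(p)\lesssim\sum_V\tau^{|V|}\norm{g^{=V}}_2^2\sum_{IA'C=V}\eps^{|IA'|}=N_{\tau\kappa}(g).\qedhere
\]
\end{proof}

\begin{thebibliography}{KLLM24}

\bibitem[AJT19]{AJT}
V.~L. Alev, F.~G. Jeronimo and M.~Tulsiani.
Approximating constraint satisfaction problems on high-dimensional expanders.
FOCS 2019.

\bibitem[BHKL22]{BHKL}
M.~Bafna, M.~Hopkins, T.~Kaufman and S.~Lovett.
Hypercontractivity on high dimensional expanders: a local-to-global approach for higher moments.
STOC 2022. arXiv:2111.09444.

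\bibitem[BL76]{BL}
J.~Bergh and J.~L\"ofstr\"om.
\emph{Interpolation Spaces: An Introduction}.
Springer, 1976.

\bibitem[Bou80]{Bou}
J.~Bourgain.
Walsh subspaces of $L^p$-product spaces.
S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique, 1979--1980.

\bibitem[DD19]{DD}
Y.~Dikstein and I.~Dinur.
Agreement testing theorems on layered set systems.
FOCS 2019. arXiv:1909.00638.

\bibitem[EKL23]{EKL}
D.~Ellis, G.~Kindler and N.~Lifshitz.
An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games.
STOC 2023.

\bibitem[GLL22]{GLL}
T.~Gur, N.~Lifshitz and S.~Liu.
Hypercontractivity on high dimensional expanders: approximate Efron--Stein decompositions for $\varepsilon$-product spaces.
STOC 2022. arXiv:2111.09375.

\bibitem[Hop24]{Hop}
M.~Hopkins.
Hypercontractivity on HDX II: Symmetrization and $q$-norms.
arXiv:2408.16687, 2024.

\bibitem[Hop26]{Hop26}
M.~Hopkins.
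Toward a KKL theorem for any HDX.
arXiv:2606.29449, 2026.

\bibitem[KLLM24]{KLLM}
P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer.
Hypercontractivity for global functions and sharp thresholds.
\emph{J. Amer. Math. Soc.} 37 (2024), 245--279.

\bibitem[KLM23]{KLM}
N.~Keller, N.~Lifshitz and O.~Marcus.
Sharp hypercontractivity for global functions.
arXiv:2307.01356, 2023.

\bibitem[O'D14]{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[PT11]{PT}
G.~Peccati and M.~S. Taqqu.
\emph{Wiener Chaos: Moments, Cumulants and Diagrams}.
Springer, 2011.

\bibitem[Zha21]{Zhao}
Y.~Zhao.
\emph{Generalizations and Applications of Hypercontractivity and Small-Set Expansion}.
PhD thesis, Carnegie Mellon University, 2021.

\end{thebibliography}
\end{document}
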